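\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathfrak H}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\uu}{\mathbf u}
\newcommand{\en}{\mathsf e}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Compactly supported orthonormal bases on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=N\rtimes H$, where $N$ is exponential solvable and $H$ is a connected Lie group, and let $\pi$ be the representation of $G$ on $L^2(H)$ induced from a character $\chi_\lambda$ of $N$. Oussa proved that if $h\mapsto \Ad(h^{-1})^*\lambda$ is an immersion, then some compactly supported window generates a frame in its $\pi$-orbit. We determine exactly when such a frame exists: either that map is an immersion, or $\lambda$ does not vanish on $[\h,[\h,\n]]$. We also show that whenever such a frame exists, so does an orthonormal basis with a bounded, compactly supported window. Under the second alternative, the window of the basis can be continuous and have arbitrarily small support. The construction extends to characters of non-normal subgroups. As a consequence, every irreducible unitary representation of an exponential solvable Lie group has an orthonormal basis contained in a single orbit.
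\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and overview of the results}

A countable family $(f_k)$ in a Hilbert space $\HH$ is a \emph{frame} when there are constants $0<A_0\le B_0$ with
\[
A_0\|g\|^2\le\sum_k|\langle g,f_k\rangle|^2\le B_0\|g\|^2\qquad(g\in\HH).
\]
It is a \emph{Parseval frame} when one can take $A_0=B_0=1$. The orthonormal bases are the Parseval frames made of unit vectors. Given a unitary representation $\pi$ of a Lie group $G$ on $\HH$, a vector $f$ (the \emph{window}) and a countable set $\Gamma\subset G$, we write
\[
\mathcal S(f,\Gamma)=(\pi(\gamma)f)_{\gamma\in\Gamma}.
\]
Gabor systems come in this way from the Heisenberg group, and wavelet systems from the $ax+b$ group. In both cases $G$ is a semidirect product $N\rtimes H$, and $\pi$ is induced from a character $\chi_\lambda$ of $N$ and acts on $L^2(H)$.

For representations of this form, Oussa \cite{O19} asked when $\mathcal S(f,\Gamma)$ can be a frame, a Parseval frame or an orthonormal basis with $f$ bounded, compactly supported and, if possible, continuous. His main theorem, which extends \cite{O18}, gives frames with smooth compactly supported windows when $h\mapsto\Ad(h^{-1})^*\lambda$ is an immersion at the identity. He obtains Parseval frames when, in addition, $H$ is exponential solvable. He obtains orthonormal bases, with discontinuous windows, under tiling hypotheses.

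There are also results for irreducible representations. Gr\"ochenig and Rottensteiner \cite{GR} found orthonormal bases in the orbits of square-integrable representations of a large class of nilpotent groups, and Oussa \cite{O24} extended this to the generic representations of all simply connected nilpotent groups. More recently, Oussa \cite{O26} proved an abstract theorem which yields frames with bounds $(1\pm\varepsilon)^2$. It applies to every infinite-dimensional irreducible representation of an exponential solvable group, and to several other classes. As pointed out in \cite{O26}, that construction gives neither an exact Parseval frame nor a compactly supported window. An orthonormal basis is obtained there, by a separate argument, when the group is abelian modulo the projective kernel.

The present work goes beyond these results in three ways.
\begin{itemize}
\item The immersion hypothesis of \cite{O19} is replaced by a condition which is necessary and sufficient.
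\item Frames are replaced by orthonormal bases, for every connected $H$. Except for Gabor systems, the window is continuous and its support is as small as we like.
\item For exponential solvable groups, the nearly Parseval frames of \cite{O26} are replaced by orthonormal bases with compactly supported windows.
\end{itemize}

\subsection{Assumptions}

Throughout, $G$ is a connected Lie group, $P$ is a closed subgroup of positive codimension, and $\chi_\lambda$ is a unitary character of $P$. Lie algebras are denoted by gothic letters, and $\lambda\in\mathfrak p^*$ is given by $\chi_\lambda(\exp Y)=e^{2\pi i\langle\lambda,Y\rangle}$. We equip the connected real analytic manifold $M=G/P$ with a measure $\mu$ having a smooth positive density.

A \emph{section} is a function $f$ on $G$ with $f(gp)=\chi_\lambda(p)^{-1}f(g)$ for $p\in P$. Its modulus is a function on $M$, and supports and norms are always taken on $M$. For an open set $U\subset M$, let $C_c(U)$ be the space of continuous sections with compact support in $U$. The representation $\pi=\mathrm{ind}_P^G\chi_\lambda$ acts on the space $\HH$ of square-integrable sections by
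\[
[\pi(\gamma)f](g)=\mathcal J(\gamma,gP)^{1/2}f(\gamma^{-1}g),\qquad
\mathcal J(\gamma,x)=\frac{d\mu(\gamma^{-1}x)}{d\mu(x)}.
\]

By the \emph{semidirect case} we mean the setting of \cite{O19}: $G=N\rtimes H$, where $P=N$ is exponential solvable and $H$ is connected. Then $M=H$, we take $\mu$ to be a left Haar measure, $\HH=L^2(H)$, and for $Y\in\n$ and $z\in H$,
\[
[\pi(\exp Y)f](h)=e^{2\pi i\langle\Ad(h^{-1})^*\lambda,Y\rangle}f(h),\qquad [\pi(z)f](h)=f(z^{-1}h).
\]

\subsection{Main theorems}

\begin{theorem}\label{main}
In the semidirect case, the following statements are equivalent.
\begin{enumerate}
\item[(a)] Some $\mathcal S(f,\Gamma)$ with $f\in L^2(H)$ compactly supported is a frame.
\item[(b)] Some $\mathcal S(f,\Gamma)$ with $f$ continuous and compactly supported is a Parseval frame.
\item[(c)] Some $\mathcal S(f,\Gamma)$ with $f$ bounded and compactly supported is an orthonormal basis.
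\item[(d)] The map $h\mapsto\Ad(h^{-1})^*\lambda$ is an immersion at the identity, or $\lambda$ does not vanish on $[\h,[\h,\n]]$.
\end{enumerate}
If $\lambda$ does not vanish on $[\h,[\h,\n]]$, then the window in \textup{(c)} can be chosen continuous and supported in any given nonempty open set.
\end{theorem}

The last assertion is a special case of the next theorem, in which $P$ need not be normal.

\begin{theorem}\label{general}
Suppose that $\mathfrak p$ contains an ideal $\n$ of $\g$ such that $\lambda$ does not vanish on $[\g,[\g,\n]]$. Let $U\subset M$ be open, let $f_0\in C_c(U)$ be a unit vector, and let $\varepsilon>0$. Then there are $f\in C_c(U)$ with $\|f-f_0\|_\infty<\varepsilon$ and a discrete set $\Gamma\subset G$ such that $\mathcal S(f,\Gamma)$ is an orthonormal basis of $\HH$.
\end{theorem}

\begin{theorem}\label{expo}
Every infinite-dimensional irreducible unitary representation of an exponential solvable Lie group admits an orthonormal basis $\mathcal S(f,\Gamma)$. In a suitable realization $\mathrm{ind}_P^G\chi_\lambda$, the window is bounded and compactly supported. It can also be taken continuous, except possibly when the representation factors through a nilpotent group of step at most three.
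\end{theorem}

\begin{remark}\text{ }
\begin{enumerate}
\item If the first alternative in (d) holds and the second fails, then $H\cong\R^d$ and the systems $\mathcal S(f,\Gamma)$ are Gabor systems (Lemma \ref{flat}). Every other representation covered by \cite{O19} therefore has an orthonormal basis with a continuous window.
\item Theorems \ref{main} and \ref{general} require neither irreducibility nor integrability. The stabilizer of $\lambda$ in $H$ may be noncompact, and $\dim H$ may exceed $\dim N$.
\item The frames of \cite{O19} have smooth windows. For orthonormal bases this is impossible in general (Example \ref{nosmooth}).
\end{enumerate}
\end{remark}

We build the basis as an increasing union of finite orthogonal systems, changing the window slightly at each stage. To bring a vector $v$ closer to the span, we add to the window a rapidly modulated copy of $v$ of size about $m^{-1/2}$, and we adjoin $m$ group elements, each of which undoes the modulation. This is the storage-and-retrieval device of \cite{O26}. Three more ingredients lead to exact orthogonality with a compactly supported window. First, we reshape the modulus of the window on thin sets, so as to cancel the correlations created by the stored vector. Second, we remove the remaining small inner products by adding fast oscillations, in the spirit of Nash's iteration \cite{Nash}. Third, only vectors with small support can be stored, so we arrange that each finite system can be completed to a basis by such vectors.

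Section \ref{proofs} contains the proofs. Section \ref{examples} gives examples.

\section{Intermediate results and proofs of Theorems \ref{main}, \ref{general} and \ref{expo}}\label{proofs}

\subsection{Preliminaries}

We use the following notation.
\begin{itemize}
\item Inner products are linear in the first variable, and $\T=\R/\mathbb Z$.
\item For a Borel set $S\subset M$, the space $\HH(S)$ consists of the vectors vanishing off $S$. If $\mathcal K$ is a separable Hilbert space, a vector or subspace of $\HH\otimes\mathcal K$ is \emph{carried by} $S$ when it lies in $\HH(S)\otimes\mathcal K$.
\item For a finite family $\uu=(u_i)$ in $\HH\otimes\mathcal K$ and a Borel set $B\subset M$, we write $\Gr_B(\uu)$ for the matrix with entries $\langle1_Bu_i,u_j\rangle$.
\item The \emph{margin} of row $i$ of a Hermitian matrix $\Delta$ is $\Delta_{ii}-\sum_{j\ne i}|\Delta_{ij}|$.
\end{itemize}

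Until the end of Section \ref{pfgeneral}, we assume the hypothesis of Theorem \ref{general}, and we fix a nonempty, relatively compact open set $\OO\subset M$.

For $Y\in\n$, put $\phi_Y(gP)=\langle\lambda,\Ad(g^{-1})Y\rangle$. This is a well-defined real analytic function on $M$, since $\lambda$ is $\Ad(P)$-invariant. The element $\exp Y$ acts trivially on $M$, and $\pi(\exp Y)$ is multiplication by $e^{2\pi i\phi_Y}$. For $A\in\g$,
\[
\frac{d}{dt}\Big|_{t=0}\phi_Y(\exp(-tA)x)=\phi_{[A,Y]}(x).
\]
Fix $X\in\n$ and $A,A'\in\g$ with $\langle\lambda,[A',[A,X]]\rangle\ne0$, and put
\[
\phi=\phi_X,\qquad\psi=\phi_{[A,X]},\qquad E_R=\pi(\exp RX).
\]
The derivative formula shows that $\psi$ and $\phi$ are nonconstant. Together with strong continuity and dominated convergence, it also gives, for $s\in\R$ and $g\in\HH$,
\begin{equation}\label{conj}
E_{-R}\,\pi(\exp\tfrac sRA)\,E_R\,g
=e^{2\pi iR(\phi\circ\exp(-\frac sRA)-\phi)}\,\pi(\exp\tfrac sRA)g
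\longrightarrow e^{2\pi is\psi}g
\end{equation}
in norm as $R\to\infty$.

\begin{lemma}\label{RL}
Let $\omega:M\to\R$ be real analytic and nonconstant, and let $F\in L^1(M)$. Then $\int Fe^{2\pi it\omega}d\mu\to0$ as $|t|\to\infty$. If $F$ has compact support and $a$ is a continuous function on $M\times\T$, then
\[
\lim_{t\to\infty}\int_MF(x)\,a(x,t\omega(x))\,d\mu(x)=\int_M\int_\T F(x)\,a(x,\theta)\,d\theta\,d\mu(x).
\]
\end{lemma}

\begin{proof}
The critical set of $\omega$ is null, so the image of $F\,d\mu$ under $\omega$ is absolutely continuous. The first claim is then the Riemann--Lebesgue lemma. For the second, approximate $a$ uniformly on $\operatorname{supp}F\times\T$ by its Fej\'er means in $\theta$.
\end{proof}

We call a finite family $(\gamma_i)$ in $G$ \emph{generic} if
\begin{enumerate}
\item[(G1)] the transformations of $M$ given by $\gamma_i^{-1}\gamma_j$, for ordered pairs $i\ne j$, are pairwise distinct;
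\item[(G2)] $\phi\circ\gamma_i^{-1}+\phi\circ\gamma_j^{-1}$ is nonconstant whenever $i\ne j$.
\end{enumerate}
Note that (G1) forces the $\gamma_i$ to act differently on $M$.

\begin{lemma}\label{generic}
The elements $\gamma$ which can be appended to a generic family so that it remains generic are dense in $G$.
\end{lemma}

\begin{proof}
Let $\bar G$ be the quotient of $G$ by the kernel of its action on $M$. It is connected and has positive dimension. Condition (G1) can fail only if $\bar\gamma$ lies in a certain finite set, or if $\bar\gamma_i^{-1}\bar\gamma=\bar\gamma^{-1}\bar\gamma_j$ for some $i,j$. The last equation says that $(\bar\gamma_i^{-1}\bar\gamma)^2=\bar\gamma_i^{-1}\bar\gamma_j$. Squaring is a nonconstant analytic map of $\bar G$, so its fibers are closed and nowhere dense.

For (G2), choose $x,y\in M$ with $\phi(x)\ne\phi(y)$. If $\phi\circ\gamma_i^{-1}+\phi\circ\gamma^{-1}$ is constant, then
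\[
\phi(\gamma_i^{-1}\gamma x)+\phi(x)-\phi(\gamma_i^{-1}\gamma y)-\phi(y)=0.
\]
The left side is analytic in $\gamma$ and nonzero at $\gamma=\gamma_i$. Thus only finitely many closed nowhere dense sets have to be avoided.
\end{proof}

\subsection{Completable families}

\begin{definition}
Let $Z\subset G$ be finite and let $K\subset\OO$ be compact. A finite family of pairwise orthogonal vectors in $\HH(ZK)\otimes\mathcal K$ is \emph{$(Z,K)$-completable} if its orthogonal complement in that space is an orthogonal sum $\bigoplus_{z\in Z}\mathfrak L_z$ of closed subspaces, with $\mathfrak L_z$ carried by $zK$.
\end{definition}

This property persists when $Z$ and $K$ are enlarged, because the added region can be cut into Borel pieces, each contained in one of the new sets $zK$. The next lemma transfers the property from one family to another.

\begin{lemma}\label{dominance}
Let $Z\subset G$ be finite and let $K\subset K'$ be compact subsets of $\OO$. Let $\mathcal B$ be a finite partition of $ZK$, up to a null set, into Borel sets of positive measure, such that each $B\in\mathcal B$ which meets $zK$ lies in $zK'$ $(z\in Z)$. Let $\uu$ be an orthogonal family in $\HH$, and let $\uu^*$ be a $(Z,K)$-completable family in $\HH\otimes\mathcal K$ with the same index set. Suppose that $u_i$ and $u_i^*$ are carried by $z_iK$, where $z_i\in Z$. If all rows of all the matrices
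\[
\Delta^B=\Gr_B(\uu)-\Gr_B(\uu^*),\qquad B\in\mathcal B,
\]
have nonnegative margin, then $\uu$ is $(Z,K')$-completable.
\end{lemma}

\begin{proof}
Let $S_z\subset zK'$ be the union of the sets $B\in\mathcal B$ which meet $zK$. Say that a subspace \emph{splits} if it is an orthogonal sum of closed subspaces, each carried by some $S_z$. Choose a unit vector $s_B\in\HH(B)$ for each $B\in\mathcal B$, and order the index set.

For $i<j$, let $\mathbf x^{ij}$ be the family with members
\[
x^{ij}_i=\sum_B\operatorname{sgn}(\Delta^B_{ij})\,|\Delta^B_{ij}|^{1/2}s_B,\qquad
x^{ij}_j=\sum_B|\Delta^B_{ij}|^{1/2}s_B,
\]
and all other members zero. It is carried by $S_{z_i}\cap S_{z_j}$. It is orthogonal, because
\[
\sum_B\Delta^B_{ij}=\langle u_i,u_j\rangle-\langle u_i^*,u_j^*\rangle=0.
\]
For each $i$, let $\mathbf x^i$ be the family with $i$th member $\sum_B(d_i^B)^{1/2}s_B$, where $d_i^B$ is the margin of row $i$ of $\Delta^B$, and all other members zero. It is carried by $S_{z_i}$. Each of these auxiliary families is carried by a single $S_z$, so its complement in $\HH(ZK)$ splits.

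Let $\tilde\uu$ be the direct sum of $\uu^*$ and all the auxiliary families. It lies in $\HH(ZK)\otimes\mathcal K'$ for a larger separable space $\mathcal K'$, and by construction $\Gr_B(\tilde\uu)=\Gr_B(\uu)$ for all $B\in\mathcal B$. Let $\mathfrak V_i$ be the span of the components of $\tilde u_i$, each placed in its own summand. The spaces $\mathfrak V_i$ are mutually orthogonal. The complement of their sum is the direct sum of the complements of the individual families, so it splits. Also, $\mathfrak V_i\ominus\mathbb C\tilde u_i$ is carried by $S_{z_i}$. Hence the complement of $\tilde\uu$ splits.

For each $B$, the assignment $1_B\tilde u_i\mapsto1_Bu_i$ preserves inner products. It extends to a unitary map from $\HH(B)\otimes\mathcal K'$ onto $\HH(B)$, since both spaces are separable and infinite-dimensional. The direct sum of these maps sends $\tilde\uu$ to $\uu$ and preserves the property of being carried by $S_z$. So the complement of $\uu$ in $\HH(ZK)$ splits, and the lemma follows.
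\end{proof}

\begin{definition}
A \emph{configuration} consists of a finite index set $I\sqcup Q$ with $I\neq\emptyset$, a generic family $(\gamma_i)_{i\in I\sqcup Q}$, and nonzero \emph{windows} $f$ and $f_q$ $(q\in Q)$ in $C_c(\OO)$. We denote it by the family $\uu$ of its vectors
\[
u_i=\pi(\gamma_i)f\quad(i\in I),\qquad u_q=\pi(\gamma_q)f_q\quad(q\in Q).
\]
It is \emph{good} if $\uu$ is $(Z,K)$-completable for some $Z$ and $K$. In particular, the vectors of a good configuration are orthogonal.
\end{definition}

The vectors indexed by $I$ share the \emph{main window} $f$ and will become part of the basis. Those indexed by $Q$ are temporary.

\subsection{Restoring orthogonality}

We first show how to change one off-diagonal entry of a Gram matrix without disturbing the others.

\begin{lemma}\label{moves}
For every configuration there is a nonconstant real analytic function $\omega$ on $M$, depending only on the $\gamma_i$, with the following properties. Write $w_t=e^{2\pi it\omega}w$, and let $B\subset M$ be any Borel set.
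\begin{enumerate}
\item Let $w\in C_c(\gamma_i\OO)$, and add $\pi(\gamma_i)^{-1}w_t$ to the window of $u_i$. As $t\to\infty$, the change in $\Gr_B(\uu)$ tends to a diagonal matrix. Its $k$th entry is $\|1_B\pi(\gamma_k\gamma_i^{-1})w\|^2$ if $u_k$ shares its window with $u_i$, and is zero otherwise.
\item Let $i\ne j$, $w\in C_c(\gamma_i\OO\cap\gamma_j\OO)$ and $|\zeta|=1$. Add $\pi(\gamma_i)^{-1}w_t$ to the window of $u_i$, and add $\bar\zeta\,\pi(\gamma_j)^{-1}w_t$ to the window of $u_j$ (possibly the same window). The change in $\Gr_B(\uu)$ tends to a Hermitian matrix with nonnegative diagonal and with $(i,j)$ entry $\zeta\|1_Bw\|^2$. Its off-diagonal entries other than $(i,j)$ and $(j,i)$ vanish.
\end{enumerate}
In both cases, the added terms tend weakly to zero.
\end{lemma}

\begin{proof}
Consider the finitely many transformations $T$ of $M$ of the form $\gamma_a\gamma_k^{-1}$. Two distinct analytic transformations agree only on a closed nowhere dense set. So there is a point $x_0$ with $T^{-1}x_0\ne T'^{-1}x_0$ whenever $T\ne T'$. By Grauert's theorem \cite{Gra}, there is a real analytic embedding $\iota$ of $M$ in a Euclidean space. Put $\omega(x)=|\iota(x)-\iota(x_0)|^2$. For $T\ne T'$, the function $\omega\circ T-\omega\circ T'$ is negative at $T^{-1}x_0$ and positive at $T'^{-1}x_0$, so it is nonconstant.

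The terms added to $u_k$ are constant multiples of
\[
y_{k,a}=\pi(\gamma_k\gamma_a^{-1})w_t=e^{2\pi it\,\omega\circ(\gamma_a\gamma_k^{-1})}\,\pi(\gamma_k\gamma_a^{-1})w,
\]
where $a$ is $i$ or $j$, and $u_a$ shares its window with $u_k$. By Lemma \ref{RL}, these terms tend weakly to zero. By the same lemma, $\langle1_By_{k,a},y_{l,b}\rangle\to0$ unless $\gamma_a\gamma_k^{-1}$ and $\gamma_b\gamma_l^{-1}$ act identically. In that case $\gamma_b^{-1}\gamma_a$ and $\gamma_l^{-1}\gamma_k$ act identically, and (G1) leaves two possibilities. The first is $a=b$ and $k=l$, which gives the diagonal terms. The second is $a\neq b$ and $(k,l)=(a,b)$, which gives the entries $(i,j)$ and $(j,i)$.
\end{proof}

In the next lemma, it is essential that $V$, $\mathcal B$ and $C$ do not depend on the number of vectors.

\begin{lemma}\label{repair}
Let $Z\subset G$ be finite and let $K\subset\OO$ be compact. There are a neighborhood $V$ of the identity in $G$, a finite collection $\mathcal B$ of Borel subsets of $M$, and a constant $C$ with the following property.

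Let $\uu$ be a configuration with windows supported in $K$ and with $\gamma_i\in z_iV\exp(\R X)$, where $z_i\in Z$. Let $\uu^*$ be a $(Z,K)$-completable family in some $\HH\otimes\mathcal K$, with the same index set and with $u_i^*$ carried by $z_iK$. Suppose that $\eta>0$ and that, for all $i$ and all $B\in\mathcal B$,
\begin{equation}\label{near}
\sum_{k\ne l}|\langle u_k,u_l\rangle|^{1/2}\le\eta,\qquad
\sum_j\big|\Gr_B(\uu)_{ij}-\Gr_B(\uu^*)_{ij}\big|\le\eta^2.
\end{equation}
Then $\uu$ can be made good by changing each window by at most $C\eta$ in the uniform norm. The changes can be taken in any prescribed weak neighborhood of $0$ in $\HH$.
\end{lemma}

\begin{proof}
\emph{Step 1: the fixed data.} Choose open sets $\Omega_1,\dots,\Omega_6$ with $K\subset\Omega_1$, $\overline\Omega_k\subset\Omega_{k+1}$ and $\overline\Omega_6\subset\OO$. Choose a compact symmetric neighborhood $V$ of the identity with $V\overline\Omega_k\subset\Omega_{k+1}$ for $k\le5$. Let $\mathcal B$ be a finite partition of $Z\overline\Omega_5$, up to a null set, into Borel sets of positive measure. We take these sets so small that any of them which meets $z\overline\Omega_k$ lies in $z\Omega_{k+1}$, for $z\in Z$ and $k\le5$.

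Fix a continuous section $b$ which vanishes off $\Omega_4$ and is nonzero almost everywhere on $\Omega_4$. To find one, take finitely many continuous sections with no common zero in $\overline\Omega_4$. By Fubini's theorem, some linear combination of them is nonzero almost everywhere there. Multiply it by a nonnegative continuous function which is positive exactly on $\Omega_4$.

There are constants $c_0,C_1>0$ such that the following hold for all $z,z'\in Z$, $\gamma\in zV\exp(\R X)$ and $\gamma'\in z'V\exp(\R X)$.
\begin{enumerate}
\item[(i)] If $B\in\mathcal B$ meets $z\Omega_2$, then $\|1_B\pi(\gamma)b\|^2\ge c_0$.
\item[(ii)] If $\gamma K$ meets $\gamma'K$, then $C_c(\gamma\Omega_1\cap\gamma'\Omega_1)$ contains a unit vector of uniform norm at most $C_1$.
\item[(iii)] $\|\pi(\gamma)^{-1}w\|_\infty\le C_1\|w\|_\infty$ for $w\in C_c(\gamma\OO)$.
\end{enumerate}
Indeed, $\exp(\R X)$ changes neither points of $M$ nor moduli of sections, so we may assume that $\gamma$ and $\gamma'$ lie in the compact sets $zV$ and $z'V$. In (i) we have $B\subset z\Omega_3\subset\gamma\Omega_4$, so the quantity is positive and continuous in $\gamma$. In (ii) the relevant pairs form a compact set, and a section which serves for one pair serves for all nearby pairs. Finally, (iii) follows from the continuity of $\mathcal J$.

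\emph{Step 2: approximate orthogonality.} For each pair $i<j$ with $\sigma_{ij}=\langle u_i,u_j\rangle\ne0$, take a unit vector $w_{ij}\in C_c(\gamma_i\Omega_1\cap\gamma_j\Omega_1)$ as in (ii). Apply Lemma \ref{moves}(2) with
\[
w=|\sigma_{ij}|^{1/2}w_{ij},\qquad\zeta=-\sigma_{ij}/|\sigma_{ij}|.
\]
Next, for each window choose one index $i$ which uses it, and apply Lemma \ref{moves}(1) with $w=(3/c_0)^{1/2}\eta\,\pi(\gamma_i)b$. By \eqref{near}, (ii) and (iii), each window changes in total by at most $C_2\eta$ in the uniform norm, where $C_2$ depends only on the data of Step 1. The new windows vanish off $\Omega_4$.

The limits in Lemma \ref{moves} do not depend on the current windows. We perform the moves one after another, each with large $t$. Their total effect on $\Gr_B(\uu)$, for $B\in\mathcal B\cup\{M\}$, is then as close as we wish to the sum of the limits. For $B=M$, that sum cancels all off-diagonal entries. For $B\in\mathcal B$, consider row $i$ of $\Gr_B(\uu)-\Gr_B(\uu^*)$ after the limits have been added. There are three cases.
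\begin{itemize}
\item If $B$ meets $z_i\Omega_2$, then by (i) and \eqref{near} the margin is at least
\[
3\eta^2-\eta^2-\sum_{j\ne i}|\sigma_{ij}|\ge\eta^2.
\]
\item Suppose that $B$ misses $z_i\Omega_2$ and that $\mu(B\cap\gamma_i\Omega_4)>0$. Since $z_i\Omega_2$ contains both $\gamma_i\Omega_1$ and $z_iK$, the row was initially zero and its off-diagonal entries gain nothing. Its diagonal entry gains a positive amount from $b$.
\item If $\mu(B\cap\gamma_i\Omega_4)=0$, then the row is zero for every choice of windows vanishing off $\Omega_4$, because $z_iK\subset\gamma_i\Omega_4$.
\end{itemize}
Thus, for any $\delta>0$, we can arrange that $|\langle u_i,u_j\rangle|\le\delta$ for $i\ne j$, while the rows of the first two kinds have margins bounded below by a positive number independent of $\delta$. We can also arrange that the changes made so far are as weakly small as we wish.

\emph{Step 3: exact orthogonality.} For each pair $i<j$ such that $\gamma_i\Omega_4$ meets $\gamma_j\Omega_4$, fix a unit vector in $C_c(\gamma_i\Omega_4\cap\gamma_j\Omega_4)$. The other pairs are automatically orthogonal. Using these vectors in place of the $w_{ij}$, one round of moves of type (2) reduces the bound on the inner products from $\delta$ to $\delta/4$. It changes the windows uniformly by at most $C'\delta^{1/2}$. Here $C'$ depends on the $\gamma_i$, but not on $\delta$ or on the windows. Repeat this indefinitely. The windows converge uniformly, with total change at most $2C'\delta^{1/2}$, to continuous sections vanishing off $\Omega_4$. The limit family is orthogonal.

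If $\delta$ is small enough, all margins remain nonnegative, and the changes obey the required bounds with $C=C_2+1$. Weak smallness also keeps the windows nonzero. Each $u_i$ is carried by $z_i\overline\Omega_5$. Lemma \ref{dominance}, applied to $\overline\Omega_5\subset\overline\Omega_6$, shows that the new configuration is good.
\end{proof}

\subsection{Enlarging the span}

For a fixed vector $g\in\HH$ and a good configuration $\uu$, put
\[
\en_i=\frac{|\langle g,u_i\rangle|^2}{\|u_i\|^2}\quad(i\in I\sqcup Q),\qquad\en_I=\sum_{i\in I}\en_i.
\]
Thus $\en_I$ is the squared norm of the projection of $g$ onto the span of the $\pi(\gamma_i)f$, $i\in I$. The next lemma moves a definite fraction of $\en_q$ into $\en_I$.

\begin{lemma}\label{transfer}
Let $\uu$ be good, and let $q\in Q$, $g\in\HH$ and $\delta>0$. Let $\rho:M\to[0,\frac14]$ be continuous, and put $\vartheta=\|f\|^{-2}\int\rho|f|^2d\mu$. By enlarging $I$ and changing the windows, while keeping $Q$ and the existing $\gamma_i$, we can obtain a good configuration such that:
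\begin{enumerate}
\item the new main window $f'$ satisfies $|f'-f|\le2\rho|f|+\delta$ on $M$, and $\|f'-f\|<\delta$;
\item the new values of $\en_I$, $\en_q$ and $\en_r$ $(r\in Q\setminus\{q\})$ are within $\delta$ of $\en_I+\vartheta\en_q$, $(1-\vartheta)\en_q$ and $\en_r$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale $f_q$ to have norm one, and write $z=\gamma_q$ and $v=u_q$. Choose $Z$ containing all the $\gamma_i$, and $K$ containing the supports of all the windows, so that $\uu$ is $(Z,K)$-completable. Let $V$, $\mathcal B$ and $C$ be given by Lemma \ref{repair}. We shall choose three large parameters, in the order $m,\tau,R$. Constants implied by $O(\cdot)$ depend on none of them.

\emph{Step 1: reshaping the window.} For an integer $m\geq1$, $x\in M$ and $\theta\in\T$, put
\[
\kappa(\theta)=\frac1m\sum_{|k|<m}e^{2\pi ik\theta},\qquad
\nu(x)=\int_\T\sqrt{1-\rho(x)\kappa(\theta)}\,d\theta,
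\]
\[
a(x,\theta)=\frac{\sqrt{1-\rho(x)\kappa(\theta)}}{\nu(x)}.
\]
The function $\kappa$ is real, $|\kappa|\le2$ and $\int\kappa^2\le2/m$. Since $|\sqrt{1-s}-1|\le|s|$ for $s\le1$, we have, uniformly,
\begin{equation}\label{aest}
\nu=1+O(m^{-1/2}),\qquad|a-1|\le\rho|\kappa|+O(m^{-1/2}).
\end{equation}
Let $f_\tau$ be the product of $f$ and the function $x\mapsto a(x,\tau\psi(x))$. Since $\int a(x,\theta)\,d\theta=1$, Lemma \ref{RL} shows that $f_\tau\to f$ weakly as $\tau\to\infty$. It also shows that $\|f_\tau-f\|=O(m^{-1/2})$ for all large $\tau$. Put
\[
\alpha=\int\frac{|f|^2}{\nu^2}\,d\mu,\qquad\beta=\int\frac{\rho|f|^2}{\nu^2}\,d\mu,\qquad c=\sqrt{\beta/m}.
\]
Then $0\le\beta\le\alpha/4$. As $m\to\infty$, we have $\alpha\to\|f\|^2$ and $\beta\to\vartheta\|f\|^2$.

\emph{Step 2: a model family.} Let $J=\{0,\dots,m-1\}$, regarded as a set of new indices. Call the indices in $(I\sqcup Q)\setminus\{q\}$ \emph{old}. For $k\in J$, define $\xi_k^*\in L^2(\T;\HH(zK))$ by
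\[
\xi_k^*(\theta)=e^{2\pi ik\theta}\,\pi(z)\big(a(\cdot,\theta)f\big).
\]
For $k,l\in J$ we have $|k-l|<m$, and hence
\begin{equation}\label{gramxi}
\langle\xi_k^*,\xi_l^*\rangle=\int_M\frac{|f|^2}{\nu^2}\int_\T e^{2\pi i(k-l)\theta}\big(1-\rho\,\kappa(\theta)\big)\,d\theta\,d\mu=\alpha\delta_{kl}-c^2.
\end{equation}
In $\HH\oplus L^2(\T;\HH)=\HH\otimes(\mathbb C\oplus L^2(\T))$, put $u_i^*=u_i\oplus0$ for old $i$, and
\[
u_k^*=cv\oplus\xi_k^*\quad(k\in J),\qquad u_q^*=(\alpha-\beta)v\oplus\Big(-c\sum_{k\in J}\xi_k^*\Big).
\]
By \eqref{gramxi}, $\langle\xi_k^*,\sum_l\xi_l^*\rangle=\alpha-\beta$. It follows that $\uu^*$ is orthogonal and that $\|u_q^*\|^2=\alpha(\alpha-\beta)$.

The complement of $\uu^*$ among the vectors carried by $ZK$ is the orthogonal sum of three spaces. These are the complement of $\uu$ in $\HH(ZK)$, a subspace of $\mathbb Cv\oplus L^2(\T;\HH(zK))$, and $L^2(\T;\HH(ZK\setminus zK))$. Therefore $\uu^*$ is $(Z,K)$-completable.

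\emph{Step 3: imitating the model.} For $k\in J$, put
\[
\gamma_k=z\exp\big(\tfrac{k\tau}RA\big)\exp(RX),\qquad\xi_k=\pi(z)E_R\big(e^{2\pi ik\tau\psi}f_\tau\big).
\]
Adjoin $J$ to $I$, and replace the windows $f$ and $f_q$ by
\[
f^\sharp=f_\tau+cE_{-R}f_q,\qquad f_q^\sharp=(\alpha-\beta)f_q-c\sum_{k\in J}\pi(z)^{-1}\xi_k.
\]
Both are continuous and supported in $K$. Let $\uu^\sharp$ be the resulting family of vectors. By definition and by \eqref{conj},
\begin{equation}\label{sharp}
u_q^\sharp=(\alpha-\beta)v-c\sum_{k\in J}\xi_k,\qquad\lim_{R\to\infty}\|u_k^\sharp-cv-\xi_k\|=0\quad(k\in J).
\end{equation}

Let $B$ be a Borel set, let $k,l\in J$, and let $i$ be old. We claim that, when first $R\to\infty$ and then $\tau\to\infty$,
\begin{align*}
\langle1_B\xi_k,\xi_l\rangle&\to\langle1_B\xi_k^*,\xi_l^*\rangle,&\langle1_B\xi_k,v\rangle&\to0,\\
\langle1_Bu_i^\sharp,v\rangle&\to\langle1_Bu_i,v\rangle,&\langle1_Bu_i^\sharp,\xi_k\rangle&\to0.
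\end{align*}
The first inner product equals
\[
\int_{z^{-1}B}e^{2\pi i(k-l)\tau\psi(x)}\,a(x,\tau\psi(x))^2\,|f|^2\,d\mu,
\]
so Lemma \ref{RL} applies. The other limits follow from the weak convergences $E_{\pm R}\to0$ and $f_\tau\to f$, except for one term. For $i\in I$, the last inner product contains $c\langle1_B\pi(\gamma_i)E_{-R}f_q,\xi_k\rangle$. This is the integral of an $L^1$ function independent of $R$ against
\[
e^{-2\pi iR(\phi\circ\gamma_i^{-1}+\phi\circ z^{-1})}.
\]
It tends to zero by (G2) and Lemma \ref{RL}. This proves the claim.

By the claim and \eqref{sharp}, every entry of $\Gr_B(\uu^\sharp)$ with at least one index in $J\cup\{q\}$ converges to the corresponding entry of $\Gr_B(\uu^*)$. Since $\xi_k\to0$ weakly as $R\to\infty$, we also have
\begin{equation}\label{coeff}
\langle g,u_k^\sharp\rangle\to c\langle g,v\rangle\quad(k\in J),\qquad\langle g,u_q^\sharp\rangle\to(\alpha-\beta)\langle g,v\rangle.
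\end{equation}
Given $m$, choose $\tau$ and then $R$ so large that the errors in these entries, for $B\in\mathcal B\cup\{M\}$, and the errors in \eqref{coeff} are less than $m^{-10}$. We also require that $\|f^\sharp-f\|=O(m^{-1/2})$ and that each $\exp(\frac{k\tau}RA)$ is interior to $V$. Now keep the windows fixed, and use Lemma \ref{generic} to move the $\gamma_k$, $k\in J$, slightly so that the whole family is generic. By strong continuity the estimates persist, and still $\gamma_k\in zV\exp(\R X)$.

\emph{Step 4: conclusion.} The entries with two old indices have errors $O(m^{-1/2})$, and their number does not depend on $m$. There are $O(m^2)$ other entries, each with error less than $m^{-10}$. Hence, for large $m$, the family $\uu^\sharp$ is a configuration satisfying \eqref{near} with $\eta=O(m^{-1/4})$. Here we take $z_i=\gamma_i$ for old $i$, and $z_i=z$ for $i\in J\cup\{q\}$.

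Apply Lemma \ref{repair}, with a weak neighborhood so small that each $\langle g,u_i^\sharp\rangle$ changes by less than $m^{-10}$. The windows change by $O(m^{-1/4})$ uniformly, and hence also in norm. By \eqref{aest}, the new main window satisfies
\[
|f'-f|\le2\rho|f|+O(m^{-1/4}),\qquad\|f'-f\|=O(m^{-1/4}).
\]
As $m\to\infty$, the new values $\en_i'$ tend to $\en_i$ for old $i$. By \eqref{coeff},
\[
\sum_{k\in J}\en_k'=\frac{\beta\,\en_q}{\|f'\|^2}+o(1)\longrightarrow\vartheta\en_q,\qquad
\en_q'=\frac{(\alpha-\beta)^2\,\en_q}{\alpha(\alpha-\beta)}+o(1)\longrightarrow(1-\vartheta)\en_q.
\]
Any sufficiently large $m$ therefore gives (1) and (2).
\end{proof}

We shall apply Lemma \ref{transfer} many times. The function $\rho$ lets us avoid the points where the window has already moved appreciably, so that the uniform errors do not accumulate.

\begin{proposition}\label{capture}
Consider a good configuration with $Q=\emptyset$ and main window $f^0$. Let $g\in\HH$ have compact support, and let $\varepsilon>0$. Then there is a good configuration with $Q=\emptyset$, containing the given elements $\gamma_i$, such that its main window $f$ satisfies $\|f-f^0\|_\infty<\varepsilon$, and $\en_I>\|g\|^2-\varepsilon$.
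\end{proposition}

\begin{proof}
Put
\[
c_1=\min\Big\{\frac14,\frac{\varepsilon}{8(\|f^0\|_\infty+\varepsilon)}\Big\},\qquad
\rho_f=c_1\max\Big\{0,\,1-\frac{2|f-f^0|}\varepsilon\Big\}.
\]
We first find a good configuration such that
\begin{equation}\label{inv}
\|f-f^0\|_\infty<\varepsilon,\qquad\int\rho_f|f|^2d\mu>\frac{c_1}2\|f\|^2,\qquad\en_I+\sum_{q\in Q}\en_q>\|g\|^2-\frac\varepsilon2.
\end{equation}
Choose $Z$ containing the $\gamma_i$, and $K$ containing the support of $f^0$, so that the given family is $(Z,K)$-completable and $g\in\HH(ZK)$. Let $v_z$ be the projection of $g$ onto $\mathfrak L_z$. Adjoin the nonzero $v_z$ to the family, indexed by a set $Q$. The resulting family $\uu^*$ is $(Z,K)$-completable, and its span contains $g$.

Let $K_1\subset\OO$ be a compact neighborhood of $K$. We can approximate each nonzero $v_z$ in norm by a vector $\pi(\gamma_q)f_q$, where $f_q$ is continuous and supported in $K_1$, the element $\gamma_q$ is close to $z$, and the enlarged family of group elements is generic. Lemma \ref{repair}, for $(Z,K_1)$, then applies with arbitrarily small $\eta$. It gives a good configuration whose vectors are arbitrarily close to those of $\uu^*$ and whose main window is arbitrarily close to $f^0$ in the uniform norm. This yields \eqref{inv}.

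Suppose now that \eqref{inv} holds and that $\sum_q\en_q\ge\varepsilon/2$. Choose $q$ with $\en_q$ maximal, and apply Lemma \ref{transfer} with $\rho=\rho_f$, so that $\vartheta>c_1/2$. At points where $\rho_f\ne0$,
\[
|f'-f^0|\le\frac\varepsilon2+2c_1\|f\|_\infty+\delta\le\frac{3\varepsilon}4+\delta.
\]
At all other points, $|f'-f^0|\le\|f-f^0\|_\infty+\delta$. So the first inequality in \eqref{inv} persists for small $\delta$. The second persists because $\int\rho_f|f|^2d\mu$ is norm continuous in $f$ on uniformly bounded sets of sections supported in $\OO$. The third persists by Lemma \ref{transfer}(2). For small $\delta$, the sum $\sum_q\en_q$ also drops by at least $c_1\varepsilon/(8\,\sharp Q)$.

After finitely many steps we have $\sum_q\en_q<\varepsilon/2$, and so $\en_I>\|g\|^2-\varepsilon$. Finally, discard the indices in $Q$. The configuration remains good: after enlarging $Z$ and $K$, we can add each line $\mathbb Cu_q$ to $\mathfrak L_{\gamma_q}$.
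\end{proof}

\subsection{Proof of Theorem \ref{general}}\label{pfgeneral}

Take $\OO$ to be a relatively compact open neighborhood of the support of $f_0$ with $\overline\OO\subset U$. The single vector $f_0$, with the identity as group element, is a good configuration. Let $(g_n)$ be a sequence which lists infinitely often each member of a countable dense set of compactly supported vectors.

Apply Proposition \ref{capture} successively to $g_1,g_2,\dots$, with tolerances $\varepsilon_n<1/n$. We obtain finite sets $\Gamma_1\subset\Gamma_2\subset\cdots$ and windows $f_n\in C_c(\OO)$ such that $\mathcal S(f_n,\Gamma_n)$ is orthogonal, $\|f_n-f_{n-1}\|_\infty<\varepsilon_n$, and
\begin{equation}\label{bessel}
\sum_{\gamma\in\Gamma_n}\frac{|\langle g_n,\pi(\gamma)f_n\rangle|^2}{\|f_n\|^2}>\|g_n\|^2-\frac1n.
\end{equation}
For each $n$, this inequality survives small uniform changes of $f_n$ among sections vanishing off $\OO$. We may therefore choose the $\varepsilon_n$ inductively so that $f_n$ converges uniformly to a nonzero section $f$, as close to $f_0$ as we wish, and \eqref{bessel} holds for every $n$ with $f$ in place of $f_n$. Then $f\in C_c(U)$. After normalizing $f$, we still have $\|f-f_0\|_\infty<\varepsilon$.

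Let $\Gamma=\bigcup_n\Gamma_n$. Orthogonality passes to the limit, so $\mathcal S(f,\Gamma)$ is orthonormal. By \eqref{bessel}, Bessel's inequality is an equality on a dense set, so the system is complete. Finally, $\|\pi(\gamma^{-1}\gamma')f-f\|=\sqrt2$ for distinct $\gamma,\gamma'\in\Gamma$. Hence the elements $\gamma^{-1}\gamma'$ avoid a fixed neighborhood of the identity, and $\Gamma$ is discrete.\qed

\subsection{Proof of Theorem \ref{main}}

It remains to understand what happens when the bracket condition fails. The Parseval frames in the next lemma are the classical ones of Daubechies, Grossmann and Meyer \cite{DGM}.

\begin{lemma}\label{flat}
Suppose that $P=N$ is connected and normal, and that $\lambda$ vanishes on $[\g,[\g,\n]]$. Put $W=\{\lambda\circ\ad A|_\n:A\in\g\}\subset\n^*$ and $d=\dim W$. Then
\[
\Theta(g)=\Ad(g^{-1})^*\lambda-\lambda
\]
defines a homomorphism of $G/N$ onto $W$. If $d=\dim M$, then it is an isomorphism. In that case $\pi$ admits an orthonormal basis with a bounded, compactly supported window, and a Parseval frame with a smooth, compactly supported window.
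\end{lemma}

\begin{proof}
The algebra $\g$ annihilates $W$, and it annihilates $\lambda$ modulo $W$. So $G$ fixes $W$ pointwise and fixes $\lambda$ modulo $W$. Hence $\Theta$ is a homomorphism into $W$. It is trivial on $N$, and it is onto because its differential is onto.

If $d=\dim M$, then $\Theta:G/N\to W$ is a covering, and hence an isomorphism. Identify $M$ with $\R^d$. We may take $\mu$ to be Lebesgue measure, since changing $\mu$ only multiplies sections by a smooth positive function. Choose $A_1,\dots,A_d\in\g$ which $d\Theta$ maps to the standard basis. Then $s(x)=\exp(\sum x_jA_j)$ is a smooth cross-section of $G\to M$, which identifies sections with functions on $\R^d$. The operator $\pi(s(k))$ is translation by $k$ followed by multiplication by a unimodular function. Up to scalars, the operators $\pi(\exp Y)$, $Y\in\n$, give all the modulations.

Suppose that $f$ vanishes off a cube of side $L$ and that $\sum_{k\in\mathbb Z^d}|f(x-k)|^2=L^{-d}$. For $l\in\mathbb Z^d$, choose $Y_l\in\n$ giving the frequency $l/L$. Parseval's identity on the cube yields
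\[
\sum_{k,l}|\langle g,\pi(s(k)\exp Y_l)f\rangle|^2=L^d\sum_k\int|g(x+k)|^2|f(x)|^2dx=\|g\|^2.
\]
With $L=2$, we can take $f$ smooth. With $L=1$ and $f=1_{[0,1)^d}$, we get a Parseval frame of unit vectors.
\end{proof}

The necessity of (d) rests on a density argument of the kind introduced by Ramanathan and Steger \cite{RS}. For $\lambda=0$ and bounded windows, the next lemma is due to F\"uhr and Oussa \cite{FO}.

\begin{lemma}\label{noframe}
In the semidirect case, suppose that $\lambda$ vanishes on $[\g,[\g,\n]]$ and that $d<\dim H$. Then no compactly supported $f\in L^2(H)$ generates a frame $\mathcal S(f,\Gamma)$.
\end{lemma}

\begin{proof}
Regard $\Theta$ as a homomorphism of $H$ onto $\R^d$. For $x\in\R^d$, let $m_x$ be multiplication by $e^{2\pi ix\cdot\Theta}$. For $z\in H$, the operators $m_x$ and $\pi(z)$ commute up to a unimodular scalar, and each $\pi(\gamma)$ is a unimodular multiple of some $m_x\pi(z)$. Suppose that $(m_{x_j}\pi(z_j)f)_j$ is a frame with bounds $A_0$ and $B_0$.

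Choose a relatively compact chart $U\subset H$ with coordinates $(\Theta,y)$, where $y$ has $\dim H-d\ge1$ components. There is a compact set $D\subset H$ such that $\pi(z)f$ vanishes on $U$ for $z\notin D$. Put $J=\{j:z_j\in D\}$.

We claim that, for some $n_0$, every closed unit cube contains $x_j$ for at most $n_0$ indices $j\in J$. The compact set $\{m_x\pi(z)f:x\in[0,1]^d,\ z\in D\}$ is covered by finitely many balls of radius $\|f\|/2$ with centers in that set. Testing against the center shows that a frame with upper bound $B_0$ has at most $4B_0/\|f\|^2$ members in each ball. Applying this to the frames $(m_{x_j-x}\pi(z_j)f)_j$, $x\in\R^d$, proves the claim. If $d=0$, then $J$ is finite, which is impossible because $L^2(U)$ is infinite-dimensional. So assume that $d\ge1$.

For compactly supported $F\in L^2(H)$, put $\mathcal FF(x)=\int Fe^{-2\pi ix\cdot\Theta}d\mu$. This is the Fourier transform of the integral of $F$ over the fibers of the submersion $\Theta$. By Plancherel's theorem and the Cauchy--Schwarz inequality,
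\begin{equation}\label{planch}
\|\mathcal FF\|_{L^2(\R^d)}\le C_S\|F\|
\end{equation}
for all $F$ supported in a given compact set $S$. For $g\in C_c^\infty(U)$, put
\[
V_g(z,x)=|\langle g,m_x\pi(z)f\rangle|=\big|\mathcal F\big(g\,\overline{\pi(z)f}\big)(x)\big|=\big|\mathcal F\big(g(z\,\cdot)\bar f\big)(x)\big|.
\]

We need two facts about $V_g$. First, the function
\[
\mathcal E_g(x)=\sup_{z\in D}V_g(z,x)^2
\]
is integrable. Indeed, $\mathcal F(g(z\,\cdot)\bar f)(x)$ is smooth in $z$. By Sobolev's inequality, $\mathcal E_g(x)$ is bounded by a constant times a finite sum of squared $L^2$ norms of its $z$-derivatives, taken over a compact neighborhood of $D$. The derivatives fall on $g$, so each term is integrable in $x$ by \eqref{planch}.

Second, for every $\varepsilon>0$ there is a unit vector $g\in C_c^\infty(U)$ such that
\begin{equation}\label{smallV}
\int_{\R^d}V_g(z,x)^2dx\le\varepsilon\qquad(z\in D).
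\end{equation}
To see this, fix a unit vector $g_0\in C_c^\infty(U)$ and put $g_n=e^{2\pi iny_1}g_0$. The operators $F\mapsto\mathcal F(g_nF)$ are uniformly bounded by \eqref{planch}. They tend to zero on continuous $F$, by the Riemann--Lebesgue lemma on the fibers and dominated convergence. Hence they tend to zero strongly, and so uniformly on the compact set $\{\overline{\pi(z)f}:z\in D\}$. Take $g=g_n$ with $n$ large.

The lower frame inequality for $m_\xi g$ reads $A_0\le\sum_{j\in J}V_g(z_j,x_j-\xi)^2$. Integrate it over $\xi\in[-T,T]^d$, where $T$ is a positive integer. Use \eqref{smallV} for the terms with $x_j\in[-2T,2T]^d$, and use $\mathcal E_g$ for the others. This gives
\[
A_0(2T)^d\le n_0(4T)^d\varepsilon+n_0(2T)^d\int_{\R^d\setminus[-T,T]^d}\mathcal E_g(x)\,dx.
\]
Letting $T\to\infty$, we obtain $A_0\le2^dn_0\varepsilon$. Since $\varepsilon$ is arbitrary, this is a contradiction.
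\end{proof}

We can now prove Theorem \ref{main}. Since $[\n,\n]$ is an ideal of $\g$ on which $\lambda$ vanishes, $\lambda$ vanishes on $[\g,[\g,\n]]$ exactly when it vanishes on $[\h,[\h,\n]]$. If it does not vanish there, then (d) holds, and Theorem \ref{general} gives (a), (b), (c) and the final assertion. If it does vanish there, then $h\mapsto\Ad(h^{-1})^*\lambda$ has constant rank $d$. When $d=\dim H$, all four statements hold by Lemma \ref{flat}. When $d<\dim H$, all four fail by Lemma \ref{noframe}.\qed

\subsection{Proof of Theorem \ref{expo}}

We use three standard facts about an exponential solvable Lie group $G$; see \cite{Ber} or \cite{FL}.
\begin{itemize}
\item No operator $\ad A$, $A\in\g$, has a nonzero purely imaginary eigenvalue.
\item Each irreducible unitary representation corresponds to some $\ell\in\g^*$. It is equivalent to $\mathrm{ind}_P^G\chi_\lambda$, with $P=\exp\mathfrak p$ and $\lambda=\ell|_{\mathfrak p}$, for every polarization $\mathfrak p$ at $\ell$ satisfying Puk\'anszky's condition.
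\item If $\n$ is an ideal with $\ell([\n,\n])=0$, then Vergne's construction, applied to a good sequence of subalgebras passing through $\n$, gives such a polarization containing $\n$.
\end{itemize}

Choose $\n$ maximal among the ideals with $\ell([\n,\n])=0$, and choose $\mathfrak p\supset\n$ as above. If $\ell$ does not vanish on $[\g,[\g,\n]]$, then Theorem \ref{general} gives a basis with a continuous, compactly supported window.

Suppose that $\ell$ vanishes on $[\g,[\g,\n]]$. Put $\mathfrak c=\{Y\in\g:\ell([Y,\n])=0\}$, so that $\n\subset\mathfrak p\subset\mathfrak c$. The Jacobi identity gives $[\g,\g]\subset\mathfrak c$, and so $\mathfrak c$ is an ideal. We claim that $\mathfrak c=\n$.

If not, choose a minimal ideal $\mathfrak b$ with $\n\subsetneq\mathfrak b\subset\mathfrak c$. Since $\g$ is solvable, $\mathfrak b/\n$ is abelian and is an irreducible module of dimension one or two. The alternating form $\ell([\cdot,\cdot])$ descends to $\mathfrak b/\n$, and it is nonzero there by the maximality of $\n$. So the dimension is two. If $Y,Y'\in\mathfrak b$ represent a basis, then $T=[Y,Y']$ lies in $\n$ and $\ell(T)\ne0$.

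For $A\in\g$, let $t(A)$ be the trace of $\ad A$ on $\mathfrak b/\n$. Then $[A,T]\equiv t(A)T$ modulo the ideal $[\mathfrak c,\n]$, on which $\ell$ vanishes. Therefore
\[
0=\ell([A,[A,T]])=t(A)^2\,\ell(T),
\]
and $t(A)=0$ for every $A$. By Lie's theorem and irreducibility, some $\ad A$ has nonreal eigenvalues on $\mathfrak b/\n$. As their sum is zero, they are purely imaginary. This contradiction proves the claim.

Thus $\mathfrak p=\n=\mathfrak c$. In the notation of Lemma \ref{flat}, $d=\dim\g-\dim\mathfrak c=\dim M$, and that lemma gives the basis. In this case $[\g,\g]\subset\n$, and $\phi_Y=0$ for all $Y\in[\g,[\g,\n]]$. Hence $[\g,[\g,[\g,\g]]]$ acts trivially, and the representation factors through a nilpotent group of step at most three.\qed

\section{Examples and applications}\label{examples}

\subsection{Orthonormal bases without the immersion condition}

\begin{example}
Let $H$ be compact or semisimple. Then $H$ has no nontrivial homomorphism onto a vector group. By Lemma \ref{flat} and Theorem \ref{main}, $L^2(H)$ has an orthonormal basis $\mathcal S(f,\Gamma)$ with $f\in C_c(H)$ if and only if $\lambda$ is not fixed by $H$. This applies to every nonzero $\lambda$ for the groups $\R^n\rtimes SO(n)$, $n\ge3$, and $\R^n\rtimes SL(n,\R)$, $n\ge2$. For these groups, no $\lambda$ satisfies the immersion condition.
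\end{example}

\begin{example}
Let $H=\R^r$ act by translations on the space $N$ of real polynomials in $t_1$ of degree at most two, and let $\lambda$ be evaluation at zero. Then $[\h,[\h,\n]]$ consists of the constants, so $\lambda$ does not vanish on it. Hence, for every $r\geq1$, the space $L^2(\R^r)$ has an orthonormal basis
\[
e^{2\pi i(a_kt_1^2+b_kt_1)}f(t-c_k),\qquad k\in\mathbb N,
\]
with $f$ continuous and supported in an arbitrarily small ball. If only polynomials of degree at most one are allowed and $r\ge2$, then by Theorem \ref{main} no compactly supported window generates even a frame.
\end{example}

\subsection{Regularity of the window}

\begin{example}
For the $ax+b$ group, take $[A,X]=X$ and $\lambda=X^*$. Then $\langle\lambda,[A,[A,X]]\rangle=1$. After the Fourier transform, $\pi$ is the wavelet representation on the Hardy space $H^2(\R)$. By Theorem \ref{general}, this space has an orthonormal basis $a_k^{-1/2}w((t-b_k)/a_k)$, $k\in\mathbb N$, in which $\widehat w$ is continuous and supported in any prescribed open subinterval of $(0,\infty)$.
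\end{example}

\begin{example}\label{nosmooth}
Let $\n=\operatorname{span}\{X_1,X_2,X_3\}$ and $\h=\operatorname{span}\{A_1,A_2\}$, with nonzero brackets
\[
[A_1,X_3]=X_2,\qquad[A_1,X_2]=[A_2,X_3]=X_1,
\]
and let $\lambda=X_1^*$. For this group, a basis generated by the indicator function of a square is given in \cite{O19}. Since $\langle\lambda,[A_1,[A_1,X_3]]\rangle=1$, there is also a basis with a continuous, compactly supported window.

This representation is irreducible and square-integrable modulo the center. Enstad and van Velthoven \cite{EV} proved that, for such a representation of a simply connected nonabelian nilpotent Lie group, no smooth vector generates a Riesz basis. So continuity of the basis window cannot be replaced by smoothness in Theorems \ref{main} and \ref{general}.
\end{example}

\section{Concluding remarks}

Our bases come from a limiting process, and the sets $\Gamma$ are far from being lattices. The constructions of \cite{O18,O19,GR} remain preferable, where they apply, if an explicit window or sampling set is needed.

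We leave two questions open. The first is how much regularity, between continuity and smoothness, the window in Theorem \ref{general} can have; our proof gives no modulus of continuity. The second is whether the nearly Parseval frames of \cite{O26} for irreducible representations of semisimple groups can also be replaced by orthonormal bases. Our argument needs an ideal acting by multiplication operators, and so it does not cover those representations.

\end{document}
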